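\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{T}{Theorem}[section]
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Remark}[T]{Remark}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\cg{\mathcal{G}}
\def\cj{\mathcal{J}}
\def\cl{\mathcal{L}}
\def\cm{\mathcal{M}}
\def\cu{\mathcal{U}}
\def\cw{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A classification of super-expanding measures for Lorenz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-flat expanding Lorenz map has an ergodic invariant probability with infinite Lyapunov exponent if and only if one of its singular values has infinite upper Lyapunov exponent. In that case such measures realize, with full support on the attractor, every aperiodic ergodic system of less than maximal entropy that is compatible with the period of the attractor. We also decide exactly when the measure of maximal entropy has infinite exponent. Corresponding results hold for transitive piecewise expanding maps with finitely many non-flat singularities, without any Markov assumption.
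\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The differential equations that Lorenz \cite{Lo} extracted in 1963 from a model of convection are usually studied through the geometric models of Afraimovich, Bykov and Shil'nikov \cite{ABS} and of Guckenheimer and Williams \cite{GW}, an approach later justified by Tucker \cite{Tu}. In these models the return map to a cross-section projects to an interval map $f$ with two increasing branches, an {\bf\em expanding Lorenz map}. The equilibrium of the flow leaves its trace at the discontinuity $c$ of $f$, where the derivative is infinite.

The {\bf\em Lyapunov exponent} $\lambda_f(\mu)=\int\log|f'|\,d\mu$ of an invariant probability may therefore be $+\infty$. An ergodic probability for which this happens is called {\bf\em super-expanding}. There is no analogous phenomenon at critical points: Przytycki \cite{Pr} showed that, for smooth interval maps, a negative exponent occurs only on an attracting periodic orbit. Dobbs \cite{Do} and Olivares-Vinales \cite{OV} used suitable conjugates of tent maps to produce non-periodic measures whose exponent is infinite or undefined.

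For Lorenz maps, Pedreira and Pinheiro \cite{PP} proved two theorems. The first assumes that $c$ is periodic from the right and that the orbit of $c_-$ avoids a right neighborhood of $c$. It gives uncountably many super-expanding measures, with entropies approaching the topological entropy. The second says that the exponents of all invariant probabilities are bounded if the averages of $-\log|x-c|$ along both singular orbits are bounded. A generic Lorenz map satisfies neither hypothesis.

Krzywo\'n later studied these measures, under the name {\em nonadapted}, for Markov interval maps. In \cite{Kr1} he considers a single singularity and finds the threshold, relating its order and period to the entropy, beyond which the measure of maximal entropy is nonadapted. He also asks what happens for a recurrent non-periodic singularity of a non-Markov map. In \cite{Kr2} he shows that the measures which are nonadapted to a periodic point of a transitive Markov map are entropy dense and $\bar d$-residual, and that they attain every entropy below the maximal one if the coding has a safe symbol. For geometric Lorenz flows, Shi, Tian and Wang \cite{STW} proved a related result: the Dirac mass at the equilibrium is generically a limit of periodic measures, and is isolated among ergodic measures for a dense set of flows.

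In the present paper we close the gap between the two theorems of \cite{PP}. We show that the hypothesis of the second is also necessary, and that super-expanding measures exist whenever it fails. We then determine which ergodic systems these measures represent. For non-flat singularities we also answer the question in \cite{Kr1}: non-periodic recurrence, however fast, never makes the measure of maximal entropy super-expanding. Our equivalences mirror those of Nowicki and Sands \cite{NS} and Rivera-Letelier \cite{RL} for smooth maps, where the issue is whether the exponents stay away from zero.

All the constructions of \cite{PP,Kr1,Kr2} start from a periodic point on the singular or discontinuity set. So does the construction of nonadapted measures for dispersing billiards by Climenhaga, Demers, Lima and Zhang \cite{CDLZ}. The results below show that, in dimension one, no such point is needed.

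\section{Statement of the main results}

A $C^1$ map $f:[0,1]\setminus\{c\}\to[0,1]$, $0<c<1$, is a {\bf\em non-flat expanding Lorenz map} if $f(0)=0$, $f(1)=1$, $f'\ge\lambda>1$, and there are $A\ge1$ and $\alpha_-,\alpha_+\in(0,1)$ such that
\begin{equation}\label{nonflat}
A^{-1}|x-c|^{\alpha_\pm-1}\le f'(x)\le A|x-c|^{\alpha_\pm-1}\quad\text{ for }\pm(x-c)>0.
\end{equation}
This includes the non-flat $C^{1+}$ maps of \cite{PP}. We write $f^n(c_\pm)$ for the one-sided limits of $f^n$ at $c$. We say that $c_\pm$ is {\bf\em periodic} if $f^t(c_\pm)=c$ for some $t\ge1$, and the least such $t$ is its period. Apart from this expression, periodic orbits avoid $c$ and invariant probabilities give no mass to $c$.

By \eqref{nonflat} and Birkhoff's theorem, an ergodic $\mu$ is super-expanding if and only if $\int|\log|x-c||\,d\mu=+\infty$, and then $\frac1n\log(f^n)'(x)\to+\infty$ almost everywhere.

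The {\bf\em attractor} of $f$ is the forward invariant finite union of compact intervals $\Lambda$ given by Lemma~\ref{attractor}. It contains $c$ in its interior and $f|_\Lambda$ is transitive. We set $h=h_{top}(f|_\Lambda)$.

\begin{Remark}
If $f$ is transitive on $[f(c_+),f(c_-)]$, as is taken for granted in \cite{PP}, then $\Lambda$ is this interval. For renormalizable maps $\Lambda$ can be smaller. Since $f'$ is bounded outside $\Lambda$, every super-expanding measure is carried by $\Lambda$.
\end{Remark}

\begin{maintheorem}\label{ThA}
For a non-flat expanding Lorenz map $f$ the following are equivalent.
\begin{enumerate}[$($i$)$]
\item For at least one $\sigma\in\{-,+\}$, with the convention $-\log0=+\infty$,
$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^n-\log|f^j(c_\sigma)-c|=+\infty.$$
\item The Lyapunov exponents of the periodic orbits are unbounded.
\item The Lyapunov exponents of the invariant probabilities are not uniformly bounded.
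\item $f$ has a super-expanding measure.
\item $f$ has uncountably many super-expanding measures with positive entropy and support $\Lambda$.
\end{enumerate}
\end{maintheorem}

By \eqref{nonflat}, condition (i) says that a singular value has infinite upper Lyapunov exponent. The implication (iii)$\Rightarrow$(i) is the second theorem of \cite{PP}, and the hypothesis of their first theorem is a special case of (i).

A measure preserving system has a {\bf\em cyclic factor of order $p$} if its space splits, modulo zero, into $p$ measurable sets which are permuted cyclically.

\begin{maintheorem}\label{ThB}
There is an integer $p\ge1$, equal to $1$ if $f|_\Lambda$ is topologically mixing, such that every non-atomic invariant probability on $\Lambda$ has a cyclic factor of order $p$ and such that the following holds when $f$ satisfies {\rm(i)}.

Let $\mu_0$ be an ergodic invariant probability on $\Lambda$ and $\cu$ a weak$^*$ neighborhood of $\mu_0$. Let $(Y,S,\nu)$ be an aperiodic ergodic automorphism of a Lebesgue space, with a cyclic factor of order $p$ and $h_\nu(S)<h_{\mu_0}(f)$. Then there is a super-expanding measure $\mu\in\cu$, with $\supp\mu=\Lambda$, whose natural extension is isomorphic to $(Y,S,\nu)$.
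\end{maintheorem}

The map $f|_\Lambda$ has a unique measure of maximal entropy $\mu_{\max}$ \cite{Ho}. Taking $\mu_0=\mu_{\max}$, Theorem~\ref{ThB} describes, up to isomorphism of natural extensions, all super-expanding measures of entropy less than $h$. The next theorem deals with the remaining one.

\begin{maintheorem}\label{ThC}
The measure $\mu_{\max}$ is super-expanding if and only if, for some $\sigma\in\{-,+\}$, $c_\sigma$ is periodic and its period $t$ satisfies $\alpha_\sigma e^{th}\le1$.
\end{maintheorem}

\begin{maincorollary}\label{CorD}
The set of entropies of the super-expanding measures of $f$ is empty if {\rm(i)} fails, is $[0,h]$ if the condition of Theorem~\ref{ThC} holds, and is $[0,h)$ in all other cases.
\end{maincorollary}

Let $\cl$ be the space of non-flat $C^{1+}$ expanding Lorenz maps with given $c,\alpha_-,\alpha_+$, with the metric of \cite{PP}. A family $(f_s)_{s\in[0,1]}$ of non-flat expanding Lorenz maps is {\bf\em monotone} if
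\begin{itemize}
\item $c,\lambda,A,\alpha_\pm$ do not depend on $s$, and $s\mapsto f_s$ is continuous in the uniform norm;
\item there is $\kappa>0$ such that $f_{s'}\ge f_s$ and $f_{s'}(c_\pm)-f_s(c_\pm)\ge\kappa(s'-s)$ for $s'>s$.
\end{itemize}
An example is $f_s=f+\varepsilon sf(1-f)$, when $0<f(c_\pm)<1$ and $\varepsilon>0$ is small.

\begin{maincorollary}\label{CorE}
The maps having a super-expanding measure form a dense $G_\delta$ subset of $\cl$. In a monotone family, the corresponding parameters form a dense $G_\delta$ set of Hausdorff dimension zero, and only countably many of them have a periodic $c_-$ or $c_+$.
\end{maincorollary}

Thus all three cases of Corollary~\ref{CorD} occur. Indeed, as $h\le\log2$, the set of entropies is $[0,h]$ whenever $f^2(c_+)=c$ and $\alpha_+\le1/4$.

Much of this does not depend on the Lorenz structure. Let $I\subset[0,1]$ be a finite union of non-degenerate compact intervals, divided, up to a finite set, into finitely many open intervals called {\bf\em branches}. A map $f$ from the union of the branches to $I$ is a {\bf\em non-flat piecewise expanding map} if, on each branch,
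\begin{itemize}
\item $f$ is $C^1$ and $|f'|$ extends continuously to the closure, with values in $[\lambda,+\infty]$, where $\lambda>1$;
\item near each endpoint $b$, $|f'(x)|$ is comparable to $|x-b|^{\alpha-1}$ for some $\alpha\in(0,1]$.
\end{itemize}
The number $\alpha$ is the {\bf\em order} of the corresponding one-sided point $b_+$ or $b_-$, and all other one-sided points have order $1$. The map $f$ acts on one-sided points. A periodic orbit of this action is a {\bf\em cycle}, and its order is the product of the orders of its points. As before, periodic orbits and invariant probabilities avoid the endpoints of the branches.

Suppose that $f$ is transitive and let $h\ge\log\lambda$ be its topological entropy. By a theorem of Parry \cite{Pa}, in the form given by Alsed\`a and Misiurewicz \cite{AM}, $f$ is conjugate to a map with slopes $\pm e^h$ (glue the components of $I$ end to end). Pulling back Lebesgue measure, we get a non-atomic probability $m$ on $I$, with full support, such that
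\begin{equation}\label{conformal}
m(f(J))=e^h\,m(J)\quad\text{ for every interval $J$ contained in a branch.}
\end{equation}

\begin{maintheorem}\label{ThF}
Let $f$ be a transitive non-flat piecewise expanding map.
\begin{enumerate}[$(1)$]
\item The following are equivalent.
\begin{enumerate}[$($a$)$]
\item The conjugacy is not H\"older: there are no $C,\theta>0$ with $m(J)\le C|J|^\theta$ for all intervals $J$.
\item The exponents of the periodic orbits are unbounded.
\item The exponents of the ergodic probabilities with positive entropy are not uniformly bounded.
\item $f$ has a super-expanding measure with positive entropy.
\end{enumerate}
\item Theorem~\ref{ThB} holds with $I$ in place of $\Lambda$ and {\rm(a)} in place of {\rm(i)}.
\item The measure of maximal entropy is super-expanding if and only if some cycle has period $t$ and order $\alpha$ with $\alpha e^{th}\le1$.
\end{enumerate}
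\end{maintheorem}

In this generality we do not decide whether a non-periodic measure of zero entropy can be super-expanding when (a) fails. For Lorenz maps it cannot, by Theorem~\ref{ThA}.

\section{Singular orbits and bounded Lyapunov exponents}\label{SecBounded}

In this section $f$ is a non-flat expanding Lorenz map. Set $D(x)=-\log|x-c|\ge0$, $\alpha=\max\alpha_\pm$, $\beta=\min\alpha_\pm$ and $a=1-\alpha$. By \eqref{nonflat},
\begin{equation}\label{bounds}
A^{-1}e^{aD(x)}\le f'(x)\le Ae^{D(x)}\quad\text{ and }\quad A^{-1}|J|^\alpha\le|f(J)|\le(A/\beta)|J|^\beta
\end{equation}
for all $x\ne c$ and all intervals $J$ having $c$ as an endpoint.

An interval $J$ is {\bf\em $N$-free} if $f^j(x)\ne c$ for all $x\in J$ and $0\le j\le N$. In this case $f^{N+1}$ is continuous and increasing on $J$, and
\begin{equation}\label{free}
|f^j(J)|\le\lambda^{j-N}\quad\text{ for }0\le j\le N.
\end{equation}
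The two sides of $c$ are treated in the same way, so we argue on the left and write $c_j=f^j(c_-)$.

\begin{Lemma}\label{LemFree}
If the exponents of the periodic orbits are bounded, there is $T>0$ such that $(c-e^{-TN},c)$ and $(c,c+e^{-TN})$ are $N$-free subintervals of $[0,1]$ for every $N\ge1$.
\end{Lemma}

\begin{proof}
Let $L=\lambda/(\lambda-1)$ and take $T$ with $Le^{-T}<\min\{c,1-c\}$. Suppose that the conclusion fails, and let $n$ be the least $N$ for which it does. Then $f^n(w)=c$ for some $w$ with $0<\delta:=|w-c|<e^{-Tn}$, say $w<c$. Put $x=c-L\delta>0$. As $L\delta<e^{-T(n-1)}$, the interval $[x,c)$ is $(n-1)$-free by the minimality of $n$. Hence
$$f^n(x)\le c-\lambda(L-1)\delta=x\quad\text{ and }\quad f^n(w)=c>w,$$
so $f^n$ has a fixed point $z\in[x,w)$. By \eqref{bounds}, the exponent of $z$ is at least $\frac1n\log f'(z)\ge aT-\log(AL)$. This is impossible for large $T$.
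\end{proof}

The next lemma is the key point. A very close return of a singular value would bring a one-sided neighborhood of $c$ back to $c$ many times in a row, and each passage raises its length to the power $\alpha$.

\begin{Lemma}\label{LemReturn}
If $T$ is as in Lemma~\ref{LemFree}, there is $K>0$ such that $|f^n(c_\pm)-c|\ge e^{-Kn}$ for every $n\ge1$.
\end{Lemma}

\begin{proof}
Choose $k\ge1$ with $\alpha^kT\le\frac14\log\lambda$, and then an integer $Q\ge2k$ with $\frac{\log A}{1-\alpha}<\frac Q4\log\lambda$. Given $n$, set $N=Qn$, $\delta=e^{-TN}$ and $J=(c-\delta,c)$. We show that $|c_n-c|\ge\delta$, so that $K=TQ$ works.

Suppose that $|c_n-c|<\delta$. The interval $f^n(J)$ has right endpoint $c_n$, is longer than $\delta$ and does not contain $c$. Therefore $c_n\in(c-\delta,c]$. Define $J_0=J$ and $J_{i+1}=J\cup f^n(J_i)$ for $0\le i<k$. By induction, $J_i$ is an $(N-in)$-free interval with right endpoint $c$, since $f^n(J_i)$ is then an interval with right endpoint $c_n$. Moreover $|J_{i+1}|\ge|f(J_i)|\ge A^{-1}|J_i|^\alpha$, and so
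$$-\log|J_k|\le\alpha^kTN+\frac{\log A}{1-\alpha}<\frac N2\log\lambda.$$
On the other hand, \eqref{free} gives $|J_k|\le\lambda^{kn-N}\le\lambda^{-N/2}$, a contradiction.
\end{proof}

\begin{Proposition}\label{PropConverse}
If the exponents of the periodic orbits are bounded, there is $M>0$ such that
\begin{equation}\label{slow}
\sum_{j=1}^nD(f^j(c_\pm))\le Mn\quad\text{ for every }n\ge1.
\end{equation}
\end{Proposition}

\begin{proof}
Let $N=n+\lceil Kn/\log\lambda\rceil$ and $J=(c-e^{-TN},c)$. For $1\le j\le n$, \eqref{free} and Lemma~\ref{LemReturn} give $|f^j(J)|\le e^{-Kn}\le|c_j-c|$. Thus every point of $f^j(J)$ is within $2|c_j-c|$ of $c$, and $f'\ge(2A)^{-1}e^{aD(c_j)}$ on $f^j(J)$. It follows that
$$1\ge|f^{n+1}(J)|\ge e^{-TN}(2A)^{-n}\exp\Big(a\sum_{j=1}^nD(c_j)\Big).$$
As $N\le(2+K/\log\lambda)n$, this proves \eqref{slow}.
\end{proof}

The opposite implication is due to Pedreira and Pinheiro \cite{PP}. We repeat their bound period argument in a form that needs no distortion estimate.

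\begin{Proposition}\label{PropPP}
If \eqref{slow} holds, the exponents of the invariant probabilities are uniformly bounded.
\end{Proposition}

\begin{proof}
Let $T=(2M+\log(2A/\beta))/\beta$. Take a point $x$ whose orbit avoids $c$, say $x<c$, and put $x_j=f^j(x)$ and $n=\lfloor D(x)/T\rfloor$. We claim that $|x_j-c_j|\le\frac12|c_j-c|$ for $1\le j\le n$. If this holds for all indices $1\le i<j$, then $f'\le2Ae^{D(c_i)}$ between $x_i$ and $c_i$. By \eqref{bounds} and \eqref{slow},
$$|x_j-c_j|\le(A/\beta)e^{-\beta Tn}(2A)^{j-1}e^{M(j-1)}\le\tfrac12e^{-Mn}\le\tfrac12|c_j-c|,$$
which proves the claim. Consequently $\sum_{j=0}^nD(x_j)\le(T+M+\log2)(n+1)$. Starting again from $x_{n+1}$, and so on, we get $\liminf_n\frac1n\sum_{j<n}D(x_j)\le T+M+\log2$. By Birkhoff's theorem this number bounds $\int D\,d\mu$ for every invariant $\mu$, and \eqref{bounds} finishes the proof.
\end{proof}

\section{Construction of super-expanding measures}\label{SecConstruction}

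In this section $f$ is a transitive non-flat piecewise expanding map, and intervals are open and non-empty. An {\bf\em $n$-cylinder} is a maximal interval $Z$ such that each of $Z,f(Z),\dots,f^{n-1}(Z)$ lies in a branch, and $Z_n(x)$ is the one containing $x$. We say that $J$ {\bf\em covers} $J'$ in time $n$ if some subinterval of $J$, contained in an $n$-cylinder, is mapped onto $J'$ by $f^n$. This relation is transitive, and times add.

\subsection{Cylinders}

Let $\eta_N$ be the least $m$-measure of an $N$-cylinder. An interval that meets three $N$-cylinders contains one of them, so
\begin{equation}\label{two}
\text{an interval $J$ with $m(J)<\eta_N$ meets at most two $N$-cylinders.}
\end{equation}

\begin{Lemma}\label{LemCover}
There is an interval $U_0$ with the following property. For every $\varepsilon>0$ there is $C>0$ such that each interval $J$ covers $U_0$ in time at most $(1+\varepsilon)|\log m(J)|/h+C$.
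\end{Lemma}

\begin{proof}
Let $hN>\log2$. By \eqref{conformal} and \eqref{two}, if $m(J)<\eta_N$ then $J$ covers in time $N$ an interval of measure at least $e^{hN}m(J)/2$. So every $J$ covers an interval of measure at least $\eta_N$ in time at most $N|\log m(J)|/(hN-\log2)+N$. There is a finite family $\cj_N$ of intervals such that each interval of measure at least $\eta_N$ contains one of them.

Fix one such $N$. The sets $\bigcup_nf^n(W)$, $W\in\cj_N$, are open and dense. A small interval $U_0$ around a common point is covered by each $W\in\cj_N$, hence by every interval. Given $\varepsilon$, now take $N$ with $hN-\log2\ge hN/(1+\varepsilon)$, and note that the members of $\cj_N$ cover $U_0$ in bounded time.
\end{proof}

The next lemma is a weak form of the lifting theorems of Hofbauer \cite{Ho} and Keller \cite{Ke}.

\begin{Lemma}\label{LemThick}
Let $\mu$ be ergodic, and either periodic or of positive entropy. For every $\varepsilon>0$ and $\mu$ almost every $x$, we have $m(f^n(Z_n(x)))\ge e^{-\varepsilon n}$ for infinitely many $n$.
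\end{Lemma}

\begin{proof}
If $x$ has period $t$, a small interval $J$ centered at $x$ satisfies $f^t(J)\supset J$, so $f^{kt}(Z_{kt}(x))\supset J$ for all $k$.

Let $h_\mu(f)>0$, and let $X$ be the set of points for which the inequality fails at all $n\ge n_0$. Fix $N$ and put $\gamma=\varepsilon/(2h)$. Let $Z$ be an $n$-cylinder meeting $X$, with $n$ large. Every interval covered by $f^n(Z)$ in time at most $\lceil\gamma n\rceil$ has measure at most $e^{h-\varepsilon n/2}<\eta_N$. By \eqref{two}, $Z$ contains at most $2^{1+\lceil\gamma n\rceil/N}$ cylinders of order $n+\lceil\gamma n\rceil$. Setting $n_{k+1}=n_k+\lceil\gamma n_k\rceil$, we see that $X$ meets $O(2^{k+n_k/N})$ cylinders of order $n_k$, where $k=O(\log n_k)$. If $\mu(X)>0$, the Shannon--McMillan--Breiman theorem gives $h_\mu(f)\le(\log2)/N$ for every $N$, a contradiction.
\end{proof}

\begin{Proposition}\label{PropHolder}
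If $m(J)\le C|J|^\theta$ for all intervals $J$, then $\lambda_f(\mu)\le h/\theta$ for every $\mu$ as in Lemma~\ref{LemThick}.
\end{Proposition}

\begin{proof}
The function $\varphi_K=\min\{K,\log|f'|\}$ is uniformly continuous on each branch, and $|f^j(Z_n(x))|\le\lambda^{j-n}$. By Birkhoff's theorem, $|Z_n(x)|\le\exp(-n\int\varphi_K\,d\mu+o(n))$ almost everywhere. By Lemma~\ref{LemThick} and \eqref{conformal}, $m(Z_n(x))\ge e^{-(h+\varepsilon)n}$ infinitely often. Hence $\theta\int\varphi_K\,d\mu\le h+\varepsilon$. Let $K\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Loops}

Every interval with closure in $U_0$ covers $U_0$, and so contains a periodic point. Let $Q$ be the union of three distinct periodic orbits meeting $U_0$, and let $U\subset U_0$ be an interval between two consecutive points of $Q$. Lemma~\ref{LemCover} holds for $U$, and one of the three orbits misses $\overline U$. Also, $U$ is a nice interval:
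\begin{equation}\label{nice}
\text{if $P$ is an interval in an $n$-cylinder and $f^n(P)=U$, then $P\subset U$ or $P\cap U=\emptyset$,}
\end{equation}
because $P$ cannot meet $Q\supset\partial U$. By Lemma~\ref{LemOnto} we can fix intervals $G_1,\dots,G_r$, each covered by $U$ in time at most $N_0$, whose union is $I$ up to a finite set.

A {\bf\em loop} $w$ consists of a length $|w|\ge1$ and an interval $P_w\subset U$, contained in a $|w|$-cylinder, with $f^{|w|}(P_w)=U$. It is determined by its length and any one point of $P_w$. The concatenation $vw$ is the loop of length $|v|+|w|$ with $P_{vw}=P_v\cap f^{-|v|}(P_w)$. The {\bf\em expansion} of $w$ is
$$E(w)=\inf_{P_w}\log|(f^{|w|})'|>0,$$
and $E(vw)\ge E(v)+E(w)$. Every interval has a subinterval that is covered by $U$ and covers $U$. Therefore
\begin{equation}\label{through}
\text{every interval contains $f^i(P_w)$ for some loop $w$ and some $0\le i<|w|$.}
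\end{equation}
There is also a loop $u_*$ with $\overline{P_{u_*}}\subset U$. Then $\overline{P_{wu_*}}\subset P_w$ for every loop $w$.

A loop is {\bf\em prime} if it is not a concatenation of two loops. A {\bf\em decomposition} of a two-sided orbit $(x_i)_{i\in\ZZ}$ is a set $\Theta\subset\ZZ$, unbounded in both directions, such that for any consecutive $t<t'$ in $\Theta$ we have $x_t\in P_w$ for a prime $w$ of length $t'-t$. Let $p$ be the greatest common divisor of the lengths of the loops. The first item below is an instance of Pinheiro's orbit-coherence \cite{Pi}.

\begin{Lemma}\label{LemPrime}\
\begin{enumerate}[$(1)$]
\item Every loop is a concatenation of primes in exactly one way, and every two-sided orbit has at most one decomposition.
\item There are infinitely many primes.
\item The sets $V_j=\bigcup_{n\equiv j\ ({\rm mod}\ p)}f^n(U)$, $j\in\ZZ/p\ZZ$, are disjoint, satisfy $f(V_j)\subset V_{j+1}$, and cover $I$ up to a finite set. If $f$ is topologically mixing then $p=1$.
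\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Given an orbit, call a pair $i<j$ {\em good} if $x_i\in P_w$ for a loop $w$ of length $j-i$. If $(i,j)$ and $(j,k)$ are good, so is $(i,k)$. If $(i,k)$ is good, $i<j<k$ and $x_j\in U$, then $(j,k)$ is good by \eqref{nice}. In particular, if $x_i\in P_w$ and $w$ is prime, then $i+|w|$ is the least $j$ for which $(i,j)$ is good. This gives uniqueness for loops, and existence follows by induction on the length.

Let $\Theta$ be a decomposition. We claim that $j\in\Theta$ if and only if $(i,j)$ is good for arbitrarily negative $i$, so that the orbit determines $\Theta$. The direct implication is clear. Conversely, let $t\le j<t'$ with $t,t'$ consecutive in $\Theta$, and let $(i,j)$ be good with $i<t$. If $t<j$ then $(t,j)$ is good, because $x_t\in U$. This contradicts the minimality of $t'$, so $j=t$.

(2) Apply \eqref{through} to small intervals near the periodic orbit that misses $\overline U$. We get loops which stay outside $U$ for arbitrarily long times, and hence arbitrarily long primes.

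(3) If $f^i(U)$ meets $f^j(U)$, then $U$ covers some interval both in time $i$ and in time $j$. This interval covers $U$ in some time $n$, so $p$ divides $i+n$ and $j+n$. Hence the $V_j$ are disjoint. The remaining assertions follow from this and from the choice of $G_1,\dots,G_r$.
\end{proof}

\begin{Lemma}\label{LemFast}
If condition {\rm(a)} of Theorem~\ref{ThF} holds, then $\sup_wE(w)/|w|=+\infty$.
\end{Lemma}

\begin{proof}
On a branch $(b,b')$, $|f'|$ is comparable to $(x-b)^{\alpha-1}+(b'-x)^{\alpha'-1}$, where $\alpha,\alpha'$ are the orders of its endpoints. The mean of $t^{\alpha-1}$ over any interval in $(0,\infty)$ is at most $1/\alpha$ times its infimum. So there is $A_1\ge1$ such that
\begin{equation}\label{A1}
\inf_J|f'|\ge A_1^{-1}\,|f(J)|/|J|\quad\text{ for every interval $J$ in a branch.}
\end{equation}

Fix $\theta>0$. By (a) there are arbitrarily short intervals $J$ with $m(J)\ge|J|^\theta$. Choose $G_i$ with $m(J\cap G_i)\ge m(J)/r$, and put $\ell=|\log|J||$. By Lemma~\ref{LemCover}, some interval $J_0\subset J\cap G_i$ in an $n$-cylinder satisfies $f^n(J_0)=U$, with $n\le2\theta\ell/h+C$ and $C$ independent of $J$. Applying \eqref{A1} to each $f^j(J_0)$, we get $\inf_{J_0}|(f^n)'|\ge A_1^{-n}|U|/|J|$. As $U$ covers $J_0$ in time at most $N_0$, we obtain a loop $w$ with
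$$\frac{E(w)}{|w|}\ge\frac{\ell+\log|U|}{2\theta\ell/h+C+N_0}-\log A_1.$$
The right side tends to $h/(2\theta)-\log A_1$ as $\ell\to\infty$, and $\theta$ is arbitrary.
\end{proof}

We also need a horseshoe in the style of Katok \cite{Ka}. Fix an ergodic $\mu_0$ and continuous functions $\psi_1,\dots,\psi_s:I\to[-1,1]$. A loop $w$ is {\bf\em $\delta$-typical} if
$$\Big|\frac1{|w|}\sum_{j<|w|}\psi_l(f^j(x))-\int\psi_l\,d\mu_0\Big|<\delta\quad\text{ for all $x\in P_w$ and }1\le l\le s.$$

\begin{Lemma}\label{LemHorseshoe}
Let $0<h'<h_{\mu_0}(f)$ and $\delta>0$. There are a finite set $\cw$ of $\delta$-typical loops, and a prime $q$ occurring in none of them, such that
\begin{enumerate}[$(1)$]
\item the greatest common divisor of the lengths of the loops in $\cw$ is $p$;
\item $\sum_{w\in\cw}e^{-h'|w|}>1$;
\item a two-sided string of primes can be cut into elements of $\cw$ in at most one way.
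\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varepsilon>0$ be small. By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, there is a set $X$ with $\mu_0(X)>0$ and the following property. For large $n$, each $n$-cylinder $Z$ meeting $X$ has $\mu_0(Z)\le e^{-n(h_{\mu_0}(f)-\varepsilon)}$, and on $Z$ the $n$-th Birkhoff averages of the $\psi_l$ are within $\varepsilon$ of their integrals. Let $\cg_n$ be the set of those cylinders that also satisfy $m(f^n(Z))\ge e^{-\varepsilon n}$. By Lemma~\ref{LemThick} and the Borel--Cantelli lemma, $\mu_0(\bigcup\cg_n)\ge n^{-2}$ for infinitely many $n$. For these $n$ we have $\#\cg_n\ge n^{-2}e^{n(h_{\mu_0}(f)-\varepsilon)}$.

Given $Z\in\cg_n$, choose $G_j$ with $m(Z\cap G_j)\ge m(Z)/r$. Then $U$ covers $Z\cap G_j$ in some time $i\le N_0$, and $f^n(Z\cap G_j)$ covers $U$ in time at most $2\varepsilon n/h+O(1)$. This yields a loop $w$ with $f^i(P_w)\subset Z$ and $n+i\le|w|\le(1+2\varepsilon/h)n+O(1)$. The pair $(i,|w|)$ takes $O(n)$ values, and distinct cylinders with the same pair give distinct loops. So, for small $\varepsilon$ and suitable large $n$, we obtain a set $\cw_0$ of $(\delta/2)$-typical loops of a common length $N$, with $\#\cw_0>e^{h'N}$.

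The lengths of the loops form an additive semigroup, so there are loops $u',u''$ with $|u''|=|u'|+p$. Choose distinct primes $q,q'$ that occur in no element of $\cw_0\cup\{u',u''\}$, and let
$$\cw=\{w_1\cdots w_k\,u\,q'\,;\,w_1,\dots,w_k\in\cw_0,\ u\in\{u',u''\}\}.$$
Then (1) holds, and (3) holds because $q'$ marks the end of each element. There are $2(\#\cw_0)^k$ elements, of length $kN+O(1)$. For large $k$ they are $\delta$-typical and satisfy (2).
\end{proof}

\subsection{Proof of Theorems~\ref{ThA} and~\ref{ThB}}

We first prove items (2) and (1) of Theorem~\ref{ThF}. The plan is to set aside a thin family of Rokhlin towers in $Y$, to code the rest of $Y$ by loops of $\cw$, and to fill the towers with loops of very large expansion. These are arranged so that they can be located and erased again, which makes the coding injective.

We use Krieger's theorem \cite{Kri} in the following form \cite[Theorem 28.1]{DGS}: {\em an aperiodic ergodic automorphism of a Lebesgue space, with entropy less than the topological entropy of a mixing subshift of finite type $\Sigma$, is isomorphic to a shift invariant probability on $\Sigma$.}

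\begin{proof}[Proof of Theorem~\ref{ThF}\,$(2)$]
The assertions about $p$ follow from Lemma~\ref{LemPrime}(3). Assume (a), and suppose first that $p=1$. Choose $\psi_1,\dots,\psi_s$ and $\delta$ such that $\cu$ contains every invariant $\mu$ with $|\int\psi_l\,d\mu-\int\psi_l\,d\mu_0|<2\delta$ for all $l$. Choose $0<\varepsilon<\min\{1,\delta/2\}$ and $h'$ with $h_\nu(S)/(1-\varepsilon)<h'<h_{\mu_0}(f)$, and take $\cw$ and $q$ from Lemma~\ref{LemHorseshoe}.

Consider the graph with a central vertex and, for each $w\in\cw$, a closed path of $|w|$ edges based at that vertex, these paths being otherwise disjoint. By items (1) and (2) of Lemma~\ref{LemHorseshoe}, its edge shift $\Sigma$ is mixing and has entropy greater than $h'$.

Let $L_0=\max_{w\in\cw}|w|$ and let $u_1,u_2,\dots$ be a list of all loops. By Lemma~\ref{LemFast} there are loops $v_k$ with $E(v_k)\ge2\cdot10^k|v_k|$. Define inductively the {\bf\em blocks}
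$$B_k=q^{L_{k-1}+1}\,u_k\,v_k^{n_k}\,q,\qquad L_k=|B_k|,$$
where $n_k$ is so large that $n_k|v_k|\ge L_k/2$. Then $L_k>L_{k-1}$ and $E(B_k)\ge10^kL_k$. Put $\tau_k=\varepsilon10^{-k}$.

\begin{Claim}
There are measurable sets $H_k\subset Y$ such that the sets $S^j(H_k)$, with $k\ge1$ and $0\le j<3L_k$, are pairwise disjoint, and $\frac23\tau_k\le3L_k\,\nu(H_k)\le\tau_k$.
\end{Claim}

\begin{proof}[Proof of the claim]
By Rokhlin's lemma there is a tower of height $3L_k$ and measure $\tau_k$, with base $F_k$. Let
$$H_k=F_k\setminus\bigcup_{l>k}\ \bigcup_{|i|<3L_l}S^i(F_l).$$
The towers over the $H_k$ are disjoint. The part of the $k$-th tower lying over $F_k\setminus H_k$ is contained in $\bigcup_{l>k}\bigcup_{-3L_l<i<6L_l}S^i(F_l)$. This set has measure at most $3\sum_{l>k}\tau_l=\tau_k/3$.
\end{proof}

Let $Y'=Y\setminus\bigcup_k\bigcup_{0\le j<L_k}S^j(H_k)$, so that $\nu(Y')\ge1-\varepsilon$. The first return map to $Y'$ is aperiodic and ergodic, and by Abramov's formula its entropy is less than $h'$. Krieger's theorem gives an embedding $\iota:Y'\to\Sigma$.

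For a typical $y\in Y$, label each time $n\in\ZZ$ such that $S^n(y)\in Y'$ with the edge $\iota(S^n(y))_0$. Read in order, the labels spell a two-sided concatenation of elements of $\cw$. The unlabeled times form gaps. A gap of length $L_k$ begins at each visit to $H_k$, and is followed by at least $2L_k$ labeled times. If a gap interrupts an element of $\cw$, slide it to the right past the remaining edges of that element, of which there are fewer than $L_0$. Then fill each gap of length $L_k$ with $B_k$.

We obtain a concatenation of loops laid out along $\ZZ$. In it, each inserted block $B_k$ is followed by at least $L_k$ units of time occupied by elements of $\cw$. Every loop, and in particular $u_*$, occurs infinitely often in the future. So the nested intervals determined by the concatenation shrink to points, and there is a unique two-sided orbit $\Phi(y)=(x_i)_{i\in\ZZ}$ such that $x_t\in P_w$ whenever a loop $w$ of the concatenation starts at time $t$. The map $\Phi$ is measurable and intertwines $S$ with the shift.

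\begin{Claim}
$\Phi$ is injective on a set of full measure.
\end{Claim}

\begin{proof}[Proof of the claim]
By Lemma~\ref{LemPrime}(1), $\Phi(y)$ determines the string of primes of the concatenation. Consider any occurrence in it of the string of primes forming $B_k$. The prime $q$ appears only in inserted blocks, and no two of these are adjacent. So the initial run $q^{L_{k-1}+1}$ lies in a single inserted block $B_l$. Thus $L_l>L_{k-1}$, that is, $l\ge k$. This block is followed by at least $L_l\ge L_k$ units of time without $q$. As our occurrence ends with $q$, it lies entirely in the block.

Hence erasing all occurrences of all the $B_k$ erases exactly the inserted blocks. By Lemma~\ref{LemHorseshoe}(3), what remains determines the sequence of labels up to a shift, and so determines the $S$-orbit of $y$. Finally, $\Phi(y)$ is not periodic, since it visits every $P_w$. Therefore distinct points of this $S$-orbit have distinct images.
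\end{proof}

Let $\mu$ be the distribution of $x_0$. It is invariant and ergodic, and its natural extension $\Phi_*\nu$ is isomorphic to $(Y,S,\nu)$. The block $B_k$ is inserted with frequency $\nu(H_k)>0$, so \eqref{through} gives $\supp\mu=I$. The blocks occupy a set of times of density at most $\varepsilon$, and the loops of $\cw$ are $\delta$-typical. Hence $|\int\psi_l\,d\mu-\int\psi_l\,d\mu_0|\le\delta+2\varepsilon<2\delta$, and $\mu\in\cu$. Finally, as $\log|f'|>0$, Birkhoff's theorem gives
$$\lambda_f(\mu)\ge\sum_{k\ge1}\nu(H_k)E(B_k)\ge\sum_{k\ge1}\frac{2\tau_k}{9L_k}\,10^kL_k=\sum_{k\ge1}\frac{2\varepsilon}9=+\infty.$$

If $p>1$, let $Y_0$ be one of the sets of the cyclic factor. Apply the construction to the ergodic system $(Y_0,S^p)$, counting time in units of $p$. This multiplies both the entropy of $S$ and that of the graph by $p$, and makes $\Sigma$ mixing. Extend $\Phi$ to $Y$ by equivariance. It remains injective, because $x_0\in V_j$ for $y\in S^j(Y_0)$, and the estimates are unchanged up to a factor $p$ in the last sum.
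\end{proof}

\begin{Remark}\label{RemSystems}
For each $t\ge0$, take the product of a Bernoulli shift of entropy $t$ (a point, if $t=0$), an irrational rotation and the rotation of $\ZZ/p\ZZ$. This gives uncountably many non-isomorphic aperiodic ergodic systems of entropy $t$ with a cyclic factor of order $p$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{ThF}\,$(1)$]
Item (2), with $\mu_0$ the measure of maximal entropy, and Remark~\ref{RemSystems} show that (a) implies (d). Clearly (d) implies (c). By Proposition~\ref{PropHolder}, each of (b) and (c) implies (a). Finally, for any loop $w$ the interval $P_{w^ku_*}$ has closure in $U$. So it contains a periodic point, with exponent at least $kE(w)/(k|w|+|u_*|)$. By Lemma~\ref{LemFast}, (a) implies (b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThA} and~\ref{ThB}]
Let $f$ be a non-flat expanding Lorenz map. By Lemma~\ref{attractor}, $f|_\Lambda$ is a transitive non-flat piecewise expanding map. Periodic orbits outside $\Lambda$ have bounded exponents, and only finitely many periodic orbits meet $\partial\Lambda$. So (ii) is equivalent to condition (b) for $f|_\Lambda$.

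Proposition~\ref{PropConverse} gives (i)$\Rightarrow$(ii). Theorem~\ref{ThF} then gives Theorem~\ref{ThB} and, with Remark~\ref{RemSystems}, (ii)$\Rightarrow$(v). The implications (v)$\Rightarrow$(iv)$\Rightarrow$(iii) are trivial. If (i) fails then \eqref{slow} holds for some $M$, so (iii)$\Rightarrow$(i) is Proposition~\ref{PropPP}.
\end{proof}

\section{Maximal entropy and typical maps}

\subsection{Proof of Theorem~\ref{ThC} and Corollary~\ref{CorD}}

Let $f$ be a transitive non-flat piecewise expanding map. By Lasota and Yorke \cite{LY}, applied to the model of constant slope, $f$ has an invariant probability $\rho\,m$ with $\rho$ of bounded variation. Its entropy is $h$ by Rokhlin's formula, so it is the unique measure of maximal entropy $\mu_{\max}$ \cite{Ho}. The density $\rho$ is bounded, and it is bounded away from zero on some interval. Invariance gives $\rho\circ f\ge e^{-h}\rho$ almost everywhere, so by Lemma~\ref{LemOnto} it is essentially bounded away from zero on $I$.

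Thus $\mu_{\max}$ is super-expanding if and only if there is a one-sided point $b_\pm$ of order less than $1$ such that $|\log|x-b||$ is not $m$-integrable on that side of $b$.

\begin{proof}[Proof of Theorem~\ref{ThF}\,$(3)$]
Suppose that a cycle has $\alpha e^{th}\le1$. Then $\alpha<1$, so the cycle contains a point of order less than $1$, say $b_+$. We argue as Krzywo\'n \cite{Kr1} does in the Markov case. Let $J_0=(b,b+\delta)$ with $\delta$ small, and let $J_{k+1}\subset J_k$ be the right neighborhood of $b$ that $f^t$ maps homeomorphically onto $J_k$. There is $C\ge1$, independent of small $\delta$, with $|J_k|\ge|J_{k+1}|^\alpha/C$. Setting $d_k=|\log|J_k||-\frac{\log C}{1-\alpha}$, this reads $d_{k+1}\ge d_k/\alpha$. For small $\delta$ we have $d_0\ge1$, and so $|\log|J_k||\ge\alpha^{-k}$. As $m(J_k)=e^{-thk}m(J_0)$,
$$\int_{J_0}|\log|x-b||\,dm\ge(1-e^{-th})\,m(J_0)\sum_{k\ge0}(\alpha e^{th})^{-k}=+\infty.$$

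Now suppose that $\alpha e^{th}>1$ for every cycle. Only finitely many cycles have order less than $1$, so there is $0<\gamma<h$ with $\alpha\ge e^{-\gamma t}$ for all cycles. An orbit of one-sided points visits each non-periodic one-sided point at most once, and never leaves a cycle that it has entered. Hence there is $C_0\ge1$ such that the product of the orders along any orbit segment of length at most $N$ is at least
$$\beta_N=e^{-\gamma N-C_0}.$$
Near a one-sided point of order $\alpha$, the map $f$ is $\alpha$-H\"older, and H\"older exponents multiply under composition. By compactness there is $C_N\ge1$ such that
\begin{equation}\label{holderN}
|f^j(J)|\le C_N|J|^{\beta_N}\quad\text{ for $j\le N$ and every interval $J$ in a $j$-cylinder.}
\end{equation}
Fix $\varepsilon>0$ and $N$ such that $\xi=(1+\varepsilon)(\gamma+C_0/N)/h<1$. By Lemma~\ref{LemCover}, any interval $J$ covers $U_0$ in a time $n\le(1+\varepsilon)|\log m(J)|/h+C$. Applying \eqref{holderN} $\lceil n/N\rceil$ times, we get
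$$|U_0|\le C_N^{1/(1-\beta_N)}\,|J|^{\beta_N^{\lceil n/N\rceil}}.$$
Therefore $|\log|J||\le C'\beta_N^{-n/N}\le C''m(J)^{-\xi}$, with constants independent of $J$. So, for every $b$, the set where $|\log|x-b||>R$ has $m$-measure $O(R^{-1/\xi})$ as $R\to\infty$. Since $1/\xi>1$, the function $|\log|x-b||$ is $m$-integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC} and Corollary~\ref{CorD}]
For a Lorenz map, the only one-sided points of order less than $1$ are $c_-$ and $c_+$. As $f$ is increasing, it preserves sides, so no cycle contains both. Hence Theorem~\ref{ThC} is Theorem~\ref{ThF}(3) for $f|_\Lambda$.

If (i) fails there is no super-expanding measure. If (i) holds, every entropy in $[0,h)$ occurs, by Theorem~\ref{ThB} and Remark~\ref{RemSystems}. Super-expanding measures are carried by $\Lambda$, so the only other possible value is $h$. It occurs exactly when $\mu_{\max}$ is super-expanding.
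\end{proof}

\subsection{Proof of Corollary~\ref{CorE}}

\begin{proof}
Let $S_n^\sigma(f)=\sum_{j=1}^nD(f^j(c_\sigma))\in[0,+\infty]$. The point $f^j(c_\sigma)$ varies continuously with $f$ as long as no earlier iterate equals $c$, so $S_n^\sigma$ is lower semicontinuous. Condition (i) defines the set $\bigcap_{M\ge1}\bigcup_{\sigma,n}\{S_n^\sigma>Mn\}$, which is therefore a $G_\delta$.

Take a monotone family, fix $\sigma$, and write $c_j(s)=f_s^j(c_\sigma)$. If $c_j(s)=c$, we regard it as lying on the side $\sigma$ of $c$. Let $s<s'$. Suppose that, for $1\le j\le n$, the points $c_j(s)$ and $c_j(s')$ lie on the same side of $c$ and within $e^{-d_j}$ of it. By induction, $c_{j+1}(s')-c_{j+1}(s)\ge f_s(c_j(s'))-f_s(c_j(s))>0$. Hence, by \eqref{bounds},
\begin{equation}\label{param}
1\ge c_{n+1}(s')-c_{n+1}(s)\ge\kappa(s'-s)\prod_{j=1}^n\max\{\lambda,A^{-1}e^{ad_j}\}.
\end{equation}
In particular, only finitely many $s$ satisfy $c_{n+1}(s)=c$. If $c_+$ were non-periodic throughout an interval of parameters, all the sides would be constant on it, contradicting \eqref{param} with $d_j=0$ and $n$ large. So the parameters with $c_+$ periodic are dense, and they satisfy (i).

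This density argument uses only the motion of $f_s(c_+)$. Given $f\in\cl$, it applies to the family equal to $f$ on $[0,c)$ and to $f+s(1-f)$ on $(c,1]$, for small $s\ge0$. This family lies in $\cl$ and tends to $f$ as $s\to0$, which proves density in $\cl$.

Finally, fix a large integer $M$. If $S_n^\sigma(f_s)\ge(M+1)n$, there are integers $0\le d_j\le D(c_j(s))$ with $d_1+\dots+d_n=Mn$. The number of choices of the sides and of the $d_j$ is at most $2^n\binom{(M+1)n}{n}\le(2e(M+1))^n$. By \eqref{param}, each choice corresponds to a set of parameters of diameter at most $\kappa^{-1}(Ae^{-aM})^n$. A parameter satisfying (i) lies in such a set for infinitely many $n$. So these parameters have Hausdorff dimension at most $\log(2e(M+1))/(aM-\log A)$, which tends to $0$ as $M\to\infty$.
\end{proof}

\section{Appendix}

The two lemmas below are folklore. We use the terminology of Section~\ref{SecConstruction}, but not the measure $m$.

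\begin{Lemma}\label{LemOnto}
Let $f$ be a piecewise expanding map and $U$ an interval. Then $V=\bigcup_{n\ge0}f^n(U)$ has finitely many components. If $f$ is transitive, then $I\setminus\bigcup_{n\le N}f^n(U)$ is finite for some $N$.
\end{Lemma}

\begin{proof}
Only finitely many components of the open set $V$ contain an endpoint of a branch, and these endpoints cut them into finitely many pieces. Let $\delta>0$ be the minimum of $|U|$ and the lengths of the pieces. If a component has length at least $\delta$, so does its intersection with any branch that it meets, and so does the image of that intersection. By induction on $n$, each point of $f^n(U)$ lies in a component of length at least $\delta$. This proves the first assertion.

If $f$ is transitive, $V$ is dense, so $I\setminus V$ is finite. Let $\cm$ be the set of one-sided points having no one-sided neighborhood inside any $f^n(U)$. It is finite and contains all preimages of its points. Let $W$ be the union of the one-sided $\varepsilon$-neighborhoods of the points of $\cm$. For small $\varepsilon$ we have $W\cap U=\emptyset$ and, by expansion, $f^{-1}(W)\subset W$. Thus $V\cap W=\emptyset$, which forces $\cm=\emptyset$. The second assertion follows from the compactness of $I$.
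\end{proof}

\begin{Lemma}\label{attractor}
Let $f$ be a non-flat expanding Lorenz map. There is a finite union of compact intervals $\Lambda$, containing $c$ in its interior, such that $f(\Lambda\setminus\{c\})\subset\Lambda$ and $f|_\Lambda$ is transitive.
\end{Lemma}

\begin{proof}
Take $\eta>0$ such that $(c-\eta,c+\eta)\subset[0,1]$ and $f'\ge4$ there. An interval $J$ with $|J|<\eta$ covers, in one step, an interval of length at least $\min\{\lambda,2\}|J|$: if $c\in J$, use the longer of its two sides. So every interval covers one of length at least $\eta$. Iterating the latter until it contains $c$, we see that every interval covers $(c-\eta/2,c)$ or $(c,c+\eta/2)$. Each of these two intervals, iterated in the same way, covers a neighborhood of $c$. Hence there is an interval $U\ni c$ that is covered by every interval.

Let $\Lambda$ be the closure of $V=\bigcup_nf^n(U)$. It is forward invariant, and it is a finite union of compact intervals by Lemma~\ref{LemOnto}. If $J,J'\subset\Lambda$ are intervals, then $J$ covers $U$ and $J'$ meets $V$. So some iterate of $J$ meets $J'$.
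\end{proof}

\begin{thebibliography}{CDLZ}

\bibitem[ABS]{ABS} Afraimovich, V.S.; Bykov, V.V.; Shil'nikov, L.P. {\em On the appearance and structure of the Lorenz attractor}. Dokl. Akad. Nauk SSSR 234, 336--339, 1977.

\bibitem[AM]{AM} Alsed\`a, Ll.; Misiurewicz, M. {\em Semiconjugacy to a map of a constant slope}. Discrete Contin. Dyn. Syst. Ser. B 20, 3403--3413, 2015.

\bibitem[CDLZ]{CDLZ} Climenhaga, V.; Demers, M.; Lima, Y.; Zhang, H. {\em Lyapunov exponents and nonadapted measures for dispersing billiards}. arXiv:2308.08042, 2023.

\bibitem[DGS]{DGS} Denker, M.; Grillenberger, C.; Sigmund, K. {\em Ergodic Theory on Compact Spaces}. Lecture Notes in Math. 527, Springer, 1976.

\bibitem[Do]{Do} Dobbs, N. {\em On cusps and flat tops}. Ann. Inst. Fourier 64, 571--605, 2014.

\bibitem[GW]{GW} Guckenheimer, J.; Williams, R.F. {\em Structural stability of Lorenz attractors}. Publ. Math. IH\'ES 50, 59--72, 1979.

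\bibitem[Ho]{Ho} Hofbauer, F. {\em On intrinsic ergodicity of piecewise monotonic transformations with positive entropy, I and II}. Israel J. Math. 34, 213--237, 1979, and 38, 107--115, 1981.

\bibitem[Ka]{Ka} Katok, A. {\em Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}. Publ. Math. IH\'ES 51, 137--173, 1980.

\bibitem[Ke]{Ke} Keller, G. {\em Lifting measures to Markov extensions}. Monatsh. Math. 108, 183--200, 1989.

\bibitem[Kri]{Kri} Krieger, W. {\em On unique ergodicity}. Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II, 327--346, 1972.

\bibitem[Kr1]{Kr1} Krzywo\'n, \L. {\em Adapted measures for Markov interval maps}. arXiv:2506.14971, 2025.

\bibitem[Kr2]{Kr2} Krzywo\'n, \L. {\em Entropy density of ergodic nonadapted measures for Markov interval maps}. arXiv:2602.18366, 2026.

\bibitem[LY]{LY} Lasota, A.; Yorke, J.A. {\em On the existence of invariant measures for piecewise monotonic transformations}. Trans. Amer. Math. Soc. 186, 481--488, 1973.

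\bibitem[Lo]{Lo} Lorenz, E.N. {\em Deterministic nonperiodic flow}. J. Atmos. Sci. 20, 130--141, 1963.

\bibitem[NS]{NS} Nowicki, T.; Sands, D. {\em Non-uniform hyperbolicity and universal bounds for S-unimodal maps}. Invent. Math. 132, 633--680, 1998.

\bibitem[OV]{OV} Olivares-Vinales, J. {\em Invariant measures for interval maps without Lyapunov exponents}. Ergodic Theory Dynam. Systems, doi:10.1017/etds.2021.128, 2021.

\bibitem[Pa]{Pa} Parry, W. {\em Symbolic dynamics and transformations of the unit interval}. Trans. Amer. Math. Soc. 122, 368--378, 1966.

\bibitem[PP]{PP} Pedreira, F.; Pinheiro, V. {\em Super-expanding measures}. arXiv:2202.03842, 2022.

\bibitem[Pi]{Pi} Pinheiro, V. {\em Lift and synchronization}. arXiv:1808.03375v3, 2020.

\bibitem[Pr]{Pr} Przytycki, F. {\em Lyapunov characteristic exponents are nonnegative}. Proc. Amer. Math. Soc. 119, 309--317, 1993.

\bibitem[RL]{RL} Rivera-Letelier, J. {\em Asymptotic expansion of smooth interval maps}. Ast\'erisque 416, 33--63, 2020.

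\bibitem[STW]{STW} Shi, Y.; Tian, X.; Wang, X. {\em A $C^r$-connecting lemma for Lorenz attractors and its application on the space of ergodic measures}. arXiv:2006.08193, 2020.

\bibitem[Tu]{Tu} Tucker, W. {\em The Lorenz attractor exists}. C. R. Acad. Sci. Paris S\'er. I 328, 1197--1202, 1999.

\end{thebibliography}
\end{document}
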